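\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Circ}{Circ}
\DeclareMathOperator{\GCD}{GCD}

\begin{document}

\title[Non-vanishing coefficients of circulant determinants]{Non-vanishing coefficients of circulant determinants and minimal Galois-Togliatti systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

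\begin{abstract}
We ask when the determinant of an $r$-lines circulant matrix of order $d$ contains every monomial of its permanent. We prove that it does, for any $r$ and $d$, if the differences between the positions of the lines generate a group of prime power order, and we construct missing monomials for most other orders of this group. This proves one implication of a conjecture on powers of circulant determinants, and the whole conjecture when the exponent is a prime power. As an application we determine the degrees and the numbers of variables for which all GT-systems with distinct weights are minimal.
\end{abstract}

\maketitle

\section{Introduction}

A circulant determinant is both a signed count of permutations and a product of linear forms whose coefficients are roots of unity. Its expansion occurs in additive combinatorics \cite{H}, in the theory of symmetric functions \cite{T,YYS} and in the study of ideals failing the Weak Lefschetz Property \cite{MM}. Neither description makes it easy to see whether a given coefficient is zero.

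Consider the matrix $(x_{j-i})$, with rows, columns and variables indexed by $\ZZ/d\ZZ$. Call a monomial $x_0^{i_0}\dotsm x_{d-1}^{i_{d-1}}$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_s i_s=d\qquad\text{and}\qquad \sum_s s\,i_s\equiv 0\pmod d.
\end{equation}
By a theorem of Hall \cite{H} (see also \cite{BN}), the monomials of the permanent are exactly the admissible ones. Some of them may cancel in the determinant. Thomas \cite{T} proved that none disappears if $d$ is a prime power. Colarte, Mezzetti, Mir\'o-Roig and Salat \cite{CMMS} proved the converse, using a monomial in at most five variables.

An $r$-lines circulant matrix is obtained by keeping only the variables with indices in a set $S$ of $r$ elements. We may assume $0\in S$, and we let $k$ be the greatest common divisor of $d$ and the elements of $S$. Extending work of Loehr, Warrington and Wilf \cite{LWW}, De Poi, Mezzetti, Micha{\l}ek, Mir\'o-Roig and Nevo \cite[Theorem 2.3]{DMMMN} proved that if $r=3$ and $k=1$, then
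\begin{itemize}
\item[(a)] the coefficients of the determinant and of the permanent agree up to sign;
\item[(b)] in particular, every admissible monomial appears in the determinant.
\end{itemize}
They asked for which $S$ each property holds, and for which pairs $(r,d)$ one has (b). Recently Anwar \cite{A} classified the supports for which the permanent is the coefficientwise absolute value of the determinant, which is property (a). This paper is about (b), the property needed for Togliatti systems. It holds in many cases where (a) fails.

Put $n=d/k$. Our main result, Theorem \ref{thm:main}, states that (b) holds whenever $n$ is a power of a prime $p$, with no condition on $r$ or on $k$. More precisely, each admissible coefficient is the corresponding multinomial coefficient multiplied by a $p$-adic unit congruent to $1$ modulo $p$. Thomas's theorem covers the case in which $k$ is also a power of $p$.

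In the opposite direction, if $n$ is not a prime power, Theorem \ref{thm:converse} gives a missing monomial:
\begin{itemize}
\item in four variables, if $k=1$;
\item in at most five variables, if some prime factor of $n$ does not divide $k$.
\end{itemize}
The first construction closes the gap between the three lines of \cite{DMMMN} and the five lines of \cite{CMMS}. Thus, for $k=1$, property (b) holds for all $r$-lines circulant matrices of order $d$ if and only if $r\le3$ or $d$ is a prime power.

When $S$ is a subgroup, the determinant and the permanent are the $k$-th powers of the generic circulant determinant and permanent of order $n$. It is conjectured in \cite{YY,RYY} that, for each $k\ge1$, these two powers have the same number of terms if and only if $n$ is a prime power. The conjecture is recorded as open in \cite[Section 1.2]{YYS}. We prove the ``if'' part for all $n$ and $k$. We prove the ``only if'' part unless every prime factor of $n$ divides $k$, a case that we do not settle in general. In particular, the conjecture is true for every prime power $k$.

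The paper is organized as follows. In Section \ref{sec:circ} we state the two theorems, derive their consequences and give examples; the proofs occupy its subsections. Section \ref{sec:GT} contains the application to Galois-Togliatti systems (GT-systems). Section \ref{sec:open} discusses the cases that remain.

\begin{notation}
$\KK$ is an algebraically closed field of characteristic zero. For an exponent vector $\bi=(i_s)$ we write $[F]_{\bi}$ for the coefficient of $x^{\bi}=\prod x_s^{i_s}$ in $F$, and we put $\bi!=\prod i_s!$ and $\binom{d}{\bi}=d!/\bi!$. The $p$-adic valuation is denoted by $v_p$. For rational numbers, $y\equiv z\pmod p$ means $v_p(y-z)\ge1$.
\end{notation}

\section{Circulant matrices with $r$ lines}\label{sec:circ}

\begin{defn}
Let $S\subseteq\ZZ/d\ZZ$ have $r\ge2$ elements. The \emph{$r$-lines circulant matrix} $\Circ_{(d;S)}$ is the matrix $(x_{j-i})_{i,j\in\ZZ/d\ZZ}$ with $x_s=0$ for $s\notin S$. The \emph{index} of $S$ is the index $k$ in $\ZZ/d\ZZ$ of the subgroup generated by the differences of elements of $S$. The numbers of monomials in $\det(\Circ_{(d;S)})$ and in $\per(\Circ_{(d;S)})$ are denoted by $D_{(d;S)}$ and $P_{(d;S)}$.
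\end{defn}

Translating $S$ permutes the columns and renames the variables, so we always assume $0\in S$. Then $k$ is the greatest common divisor of $d$ and the elements of $S$. By Hall's theorem, $P_{(d;S)}$ is the number of admissible monomials in the variables $x_s$, $s\in S$.

\begin{question}[{\cite[Question 2.2(1)]{DMMMN}}]\label{question}
When is $D_{(d;S)}=P_{(d;S)}$?
\end{question}

Our positive answer places no restriction on the number of lines or on the index.

\begin{theorem}\label{thm:main}
Let $S\subseteq\ZZ/d\ZZ$ have index $k$, and assume that $n=d/k$ is a power of a prime $p$. Then every admissible monomial $x^{\bi}$ in the variables $x_s$, $s\in S$, satisfies
\[
\binom{d}{\bi}^{-1}\,[\det(\Circ_{(d;S)})]_{\bi}\equiv1\pmod p.
\]
In particular, $D_{(d;S)}=P_{(d;S)}$.
\end{theorem}

The next result shows how far the hypothesis on $n$ is necessary.

\begin{theorem}\label{thm:converse}
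Let $d=nk$, where $n>1$ is not a prime power.
\begin{itemize}
\item[(1)] If $k=1$, then for each $r$ with $4\le r\le d$ there is a set $S$ with $r$ elements and index $1$ such that $D_{(d;S)}<P_{(d;S)}$.
\item[(2)] If some prime factor of $n$ does not divide $k$, then for each $r$ with $5\le r\le n$ there is a set $S$ with $r$ elements and index $k$ such that $D_{(d;S)}<P_{(d;S)}$.
\end{itemize}
\end{theorem}

For $r\ge5$, part (1) follows from the proof of \cite[Theorem 3.5]{CMMS}. For $r=4$, the case $d=6$ is \cite[Example 2.7]{DMMMN}.

\begin{corollary}\label{cor:pairs}
Let $2\le r\le d$. The equality $D_{(d;S)}=P_{(d;S)}$ holds for all $S$ with $r$ elements and index $1$ if and only if $r\le3$ or $d$ is a prime power.
\end{corollary}

\begin{proof}
For $r=2$ the only admissible monomials are the two pure powers, and both appear in the determinant. The case $r=3$ is \cite[Theorem 2.3]{DMMMN}. For $r\ge4$ apply Theorems \ref{thm:main} and \ref{thm:converse}(1).
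\end{proof}

Let $\Theta_n$ and $\Pi_n$ be the determinant and the permanent of the generic circulant matrix of order $n$.

\begin{corollary}\label{cor:conj}
Let $n\ge2$ and $k\ge1$. If $n$ is a prime power, then $\Theta_n^k$ and $\Pi_n^k$ have the same number of terms. The converse holds if some prime factor of $n$ does not divide $k$, and it holds for all $n$ if $k$ is $1$ or a prime power.
\end{corollary}

\begin{proof}
Let $S$ be the subgroup of order $n$ of $\ZZ/nk\ZZ$. After reordering the indices by cosets, $\Circ_{(nk;S)}$ is block diagonal, and its $k$ blocks are copies of the generic circulant matrix of order $n$. Apply Theorem \ref{thm:main}, and Theorem \ref{thm:converse}(2) with $r=n$. For the last assertion, note that two distinct primes cannot both divide a prime power.
\end{proof}

The first example shows that Theorem \ref{thm:main} is new already for three lines.

\begin{example}
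For $d=12$ and $S=\{0,4,8\}$, the determinant and the permanent are $(x^3+y^3+z^3\mp3xyz)^4$. The coefficients of $x^6y^3z^3$ in them are $-96$ and $120$. So property (a) fails, and $d$ is not a prime power. Here $n=3$, the multinomial coefficient is $18480$, and $-96/18480=-2/385\equiv1\pmod3$.
\end{example}

\begin{example}
For $d=15$, the proof of Theorem \ref{thm:converse}(1) gives the admissible monomial $x_0^8x_1^4x_4x_{11}^2$, which is missing from $\Theta_{15}$. For $n=6$ and $k=4$, the proof of Theorem \ref{thm:converse}(2) gives $x_0^7x_1x_2^{14}x_3x_4$, which appears in $\Pi_6^4$ but not in $\Theta_6^4$.
\end{example}

\subsection{Notation and a formula for the coefficients}
Let $S$ have index $k$ and put $n=d/k$. Dividing by $k$, we identify $S$ with a generating subset of $\ZZ/n\ZZ$. From now until the end of this section the variables are indexed by $\ZZ/n\ZZ$. A monomial is then admissible when it has degree $d=nk$ and its indices, counted with multiplicity, add up to $0$ in $\ZZ/n\ZZ$. By the block decomposition used above, $\det(\Circ_{(d;S)})$ is obtained from $\Theta_n^k$ by setting $x_s=0$ for $s\notin S$. Moreover,
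\[
\Theta_n=\prod_\chi L_\chi,\qquad L_\chi=\sum_{s\in\ZZ/n\ZZ}\chi(s)x_s,
\]
where $\chi$ runs over the $n$ complex characters of $\ZZ/n\ZZ$.

For a list $\ba=(a_1,\dotsc,a_\ell)$ in $\ZZ/n\ZZ$, let $\partial_{\ba}=\partial^\ell/\partial x_{a_1}\dotsm\partial x_{a_\ell}$. For $B\subseteq\{1,\dotsc,\ell\}$ put $a_B=\sum_{i\in B}a_i$, and call $B$ \emph{zero-sum} if $a_B=0$. The following lemma is Fa\`a di Bruno's formula applied to $\log\Theta_n^k$. Related expansions for $k=1$ are used in \cite{T} and \cite{Mal}.

\begin{lemma}\label{lem:formula}
We have
\begin{equation}\label{eq:faa}
\partial_{\ba}\Theta_n^k=\Theta_n^k\sum_\pi\prod_{B\in\pi}T_B,\qquad
T_B=(-1)^{\abs B-1}(\abs B-1)!\,k\sum_\chi\frac{\chi(a_B)}{L_\chi^{\abs B}},
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dotsc,\ell\}$. Let $h\in\ZZ/n\ZZ$ have order $m>1$, and put $g=d/m$. Under the substitution
\begin{equation}\label{eq:subst}
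x_0=1,\qquad x_h=-u,\qquad x_s=0\quad(s\ne0,h),
\end{equation}
$\Theta_n^k$ becomes $(1-u^m)^g$, and $T_B$ becomes
\begin{equation}\label{eq:T}
(-1)^{\abs B-1}\,d\sum_{\substack{j\ge0\\ a_B+jh=0}}(j+1)(j+2)\dotsm(j+\abs B-1)\,u^j.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation with respect to $x_{a_i}$ sends $\Theta_n^k$ to $\Theta_n^kT_{\{i\}}$, and it sends $T_B$ to $T_{B\cup\{i\}}$ for $i\notin B$. This gives \eqref{eq:faa} by induction on $\ell$.

Under \eqref{eq:subst} we have $L_\chi=1-\chi(h)u$, and $\chi(h)$ takes each $m$-th root of unity as a value $n/m$ times. This gives the value of $\Theta_n^k$. For \eqref{eq:T}, expand $L_\chi^{-\abs B}$ by the binomial series, and use that $\sum_\chi\chi(a)$ equals $n$ for $a=0$ and vanishes otherwise.
\end{proof}

We use the lemma in two ways. First, if $\ell=d$ and $x^{\bi}=x_{a_1}\dotsm x_{a_d}$, then $\partial_{\ba}\Theta_n^k$ is a constant. Putting $u=0$ gives
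\begin{equation}\label{eq:coef}
\bi!\,[\Theta_n^k]_{\bi}=\partial_{\ba}\Theta_n^k=\sum_{\pi}\prod_{B\in\pi}(-1)^{\abs B-1}(\abs B-1)!\,d,
\end{equation}
where now $\pi$ runs over the partitions into zero-sum blocks.

Second, let $\ell+j\le d$. By homogeneity, the coefficient of $u^j$ in $\partial_{\ba}\Theta_n^k$ after the substitution \eqref{eq:subst} is a non-zero integer times the coefficient of
\begin{equation}\label{eq:monomial}
x_0^{d-\ell-j}x_h^{j}\,x_{a_1}\dotsm x_{a_\ell}
\end{equation}
in $\Theta_n^k$. This remains true if some of the indices coincide.

\subsection{The prime power case}
In this subsection $n=p^\nu$ with $\nu\ge1$, and $k$ is arbitrary. We begin with $k=1$, where we follow the idea of Thomas \cite{T} that one term has smaller valuation than all the others.

\begin{lemma}\label{lem:k=1}
Let $\ba$ be a list of length $n$. If its sum is zero, then $\partial_{\ba}\Theta_n/n!\equiv1\pmod p$. Otherwise $\partial_{\ba}\Theta_n=0$.
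\end{lemma}

\begin{proof}
We use \eqref{eq:coef} with $d=n$. If the sum of $\ba$ is not zero, there is no partition into zero-sum blocks. If it is zero, the partition with one block contributes $(-1)^{n-1}n!$, and $(-1)^{n-1}\equiv1\pmod p$.

Let $\sigma$ denote the sum of the digits in base $p$. If $1\le b<n$, then $b-1$ has at most $\nu$ digits, and it is not $p^\nu-1$. Hence $\sigma(b-1)\le\nu(p-1)-1$, and Legendre's formula gives
\[
v_p\bigl((b-1)!\,n\bigr)=\nu+\frac{b-1-\sigma(b-1)}{p-1}\ge\frac b{p-1}.
\]
So each partition with two or more blocks contributes a term of valuation at least $n/(p-1)$. This is larger than $v_p(n!)=(n-1)/(p-1)$.
\end{proof}

For general $k$, the leading terms are indexed by the partitions into zero-sum blocks of size $n$, and we must show that they do not cancel. The existence of such a partition follows from the Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ}; this is how the terms of $\Pi_n^k$ are counted in \cite{YYS}. We need the number of these partitions modulo $p$. We find it by the polynomial method familiar from proofs of that theorem (see \cite{AD}).

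\begin{lemma}\label{lem:count}
Let $\ba$ be a list of length $d=nk$ with sum zero. Let $Z(\ba)$ be the number of unordered partitions of $\{1,\dotsc,d\}$ into $k$ zero-sum blocks of size $n$. Then $Z(\ba)\equiv1\pmod p$.
\end{lemma}

\begin{proof}
\textbf{Claim:} The number of zero-sum sets $B$ with $\abs B=n$ and $1\in B$ is congruent to $1$ modulo $p$.

\begin{proof}[Proof of the claim]
Represent the $a_i$ by positive integers, and put
\[
f(\epsilon_1,\dotsc,\epsilon_d)=\binom{a_1\epsilon_1+\dotsb+a_d\epsilon_d-1}{n-1}.
\]
By Lucas's theorem, the value of $f$ at the indicator vector of a non-empty set $B$ is congruent to $1$ modulo $p$ if $B$ is zero-sum, and to $0$ otherwise. The polynomial $f$ has degree at most $n-1$. Using $\epsilon_i^2=\epsilon_i$, on $\{0,1\}^d$ we may therefore write
\[
f=\sum_{\abs E\le n-1}f_E\prod_{i\in E}\epsilon_i.
\]
The values of $f$ on $\{0,1\}^d$ are integers, so the $f_E$ are integers, by induction on $\abs E$.

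Now sum $f$ over all $B$ with $\abs B=n$ and $1\in B$. For a given $E$, put $t=n-\abs{E\cup\{1\}}$, so that $0\le t<n$. The number of these sets $B$ that contain $E$ is $\binom{n(k-1)+t}{t}$, which is congruent to $1$ modulo $p$, again by Lucas's theorem. Hence the number in the claim is congruent to
\[
\sum_Ef_E=f(1,\dotsc,1)\equiv1\pmod p,
\]
where the last step uses that the whole list has sum zero.
\end{proof}

The lemma is clear for $k=1$. For $k>1$, choose first the block containing $1$. What remains is a list of length $n(k-1)$ with sum zero, so the lemma follows from the claim by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $x^{\bi}=x_{a_1}\dotsm x_{a_d}$, and apply the Leibniz rule to $\partial_{\ba}\Theta_n^k$. Since $\Theta_n$ has degree $n$, a term is non-zero only if each of the $k$ factors receives exactly $n$ derivatives. By Lemma \ref{lem:k=1}, these must correspond to a zero-sum block. Thus
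\[
\partial_{\ba}\Theta_n^k=k!\sum_\pi\prod_{B\in\pi}\partial_{\ba|_B}\Theta_n,
\]
where $\pi$ runs over the partitions counted by $Z(\ba)$. Lemmas \ref{lem:k=1} and \ref{lem:count} give
\[
\frac{\partial_{\ba}\Theta_n^k}{k!\,(n!)^k}\equiv Z(\ba)\equiv1\pmod p.
\]
Lemma \ref{lem:count} for the list $(0,\dotsc,0)$ says that $d!/(k!\,(n!)^k)\equiv1\pmod p$. Dividing, we obtain $\partial_{\ba}\Theta_n^k/d!\equiv1\pmod p$. Since $\partial_{\ba}\Theta_n^k=\bi!\,[\Theta_n^k]_{\bi}$, this is the assertion.
\end{proof}

\begin{remark}
The same proof applies to the powers of the group determinant of any abelian $p$-group $\prod_j\ZZ/n_j\ZZ$ of order $n$. One only replaces $f$ by the product of the analogous polynomials for the cyclic factors. This product has degree at most $\sum_j(n_j-1)\le n-1$.
\end{remark}

\subsection{Missing monomials}
The monomials of the next lemma belong to a family found by Malenfant \cite[Corollary 6]{Mal}, which is also the one used in \cite{CMMS}. The additional point is that two of the indices can always be made equal. We include a direct verification.

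\begin{lemma}\label{lem:four}
Suppose that $d>1$ is not a prime power. Then there are indices $2\le b<c\le d-1$ and an admissible monomial in $x_0,x_1,x_b,x_c$ that is missing from $\Theta_d$.
\end{lemma}

\begin{proof}
Write $d=d_1d_2$ with coprime $d_1,d_2>1$. Choose $0\le N\le d-1$ with $d_1\mid N$ and $d_2\mid N+1$. Then $1\le N\le d-2$ and $d\mid N(N+1)$. The numbers
\[
t=\frac{N(N+1)}d,\qquad t'=\frac{(d-N-1)(d-N)}d=d-1-2N+t
\]
are integers with $0<t<N$ and $0<t'<d-N-1$. If $d$ is odd, then $t$ is even. If $d$ is even, then $t'-t$ is odd. Replacing $N$ by $d-1-N$ exchanges $t$ and $t'$, so we may assume that $t$ is even. Put
\[
j_1=j_2=N-t/2,\qquad j_3=N+t'.
\]
Then $1\le j_1<N<j_3\le d-2$ and $j_1+j_2+j_3=d+N-1$.

Apply Lemma \ref{lem:formula} with $k=1$, $h=1$ and $\ba=(-j_1,-j_2,-j_3)$. Modulo $u^d$ we have $\Theta_d\equiv1$ and
\[
T_{\{i\}}\equiv d\,u^{j_i},\qquad
T_{\{1,3\}}\equiv T_{\{2,3\}}\equiv-\frac{dt}2\,u^{t/2-1},\qquad
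T_{\{1,2,3\}}\equiv dN(N+1)\,u^{N-1}.
\]
Partitions having $\{3\}$ as a block do not contribute to the coefficient of $u^{N-1}$ in \eqref{eq:faa}, because $j_3>N-1$. So this coefficient is
\[
dN(N+1)-2\cdot d\cdot\frac{dt}2=0.
\]
By \eqref{eq:monomial}, the admissible monomial $x_0^{d-N-2}x_1^{N-1}x_{d-j_3}x_{d-j_1}^2$ is missing from $\Theta_d$.
\end{proof}

For arbitrary $k$ we take $h$ in a proper subgroup. The vanishing will come from the following identity. For integers $g\ge2$ and $J\ge0$,
\begin{equation}\label{eq:exact}
(1-w)^{g-3}\bigl(J+(g-2-J)w\bigr)=\Bigl(J-w\frac{\partial}{\partial w}\Bigr)(1-w)^{g-2},
\end{equation}
so the coefficient of $w^J$ on the left is zero.

\begin{lemma}\label{lem:five}
Let $d=nk$, and let $m$ be a divisor of $n$ with $1<m<n$ that is coprime to $g=d/m$. Put $h=n/m$, and choose $1\le\tau\le m-1$ with $g\tau\equiv1\pmod m$. Let $b,c\in\ZZ/n\ZZ$ lie outside the subgroup $\langle h\rangle$ and satisfy $b+c=(1-\tau)h$. Then the monomial
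\[
x_0^{d-g\tau-1}\,x_h^{g\tau-2}\,x_{\tau h}\,x_b\,x_c
\]
is admissible and is missing from $\Theta_n^k$.
\end{lemma}

\begin{proof}
Since $g\ge2$, we have $2\le g\tau\le d-2$, so the exponents are non-negative. We can also write $g\tau-1=m(J+1)$ with $J\ge0$. The monomial has degree $d$, and its indices add up to $(g\tau-1)h=0$. Hence it is admissible.

Apply Lemma \ref{lem:formula} to $\ba=(\tau h,b,c)$, and put $w=u^m$. By \eqref{eq:T}, $T_B=0$ unless $a_B\in\langle h\rangle$. So the only partitions that contribute are $\{\{1,2,3\}\}$ and $\{\{1\},\{2,3\}\}$. We compute
\begin{align*}
T_{\{1\}}&=\frac{d\,u^{m-\tau}}{1-w},\\
T_{\{2,3\}}&=-d\,u^{\tau-1}\sum_{l\ge0}(\tau+ml)w^l=-d\,u^{\tau-1}\,\frac{\tau+(m-\tau)w}{(1-w)^2},\\
T_{\{1,2,3\}}&=d\,u^{m-1}\sum_{l\ge1}ml(ml+1)w^{l-1}=dm\,u^{m-1}\,\frac{m+1+(m-1)w}{(1-w)^3}.
\end{align*}
Using $d=mg$ and then $g\tau-1=m(J+1)$, we see that $\partial_{\ba}\Theta_n^k$ specializes to
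\begin{multline*}
dm\,u^{m-1}(1-w)^{g-3}\bigl((m+1-g\tau)+(m-1-gm+g\tau)w\bigr)\\
=-dm^2\,u^{m-1}(1-w)^{g-3}\bigl(J+(g-2-J)w\bigr).
\end{multline*}
By \eqref{eq:exact}, the coefficient of $u^{m-1}w^J=u^{g\tau-2}$ is zero. We conclude by \eqref{eq:monomial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For (1), take the set $\{0,1,b,c\}$ of Lemma \ref{lem:four}. For (2), let $p$ be a prime dividing $n$ but not $k$, and let $m$ be the largest power of $p$ dividing $n$. Then $1<m<n$, and $m$ is coprime to $d/m$. Apply Lemma \ref{lem:five} with $b=1$ and $c=(1-\tau)h-1$, and take the set $\{0,1,h,\tau h,c\}$.

In both cases, enlarge the set to a subset of $\ZZ/n\ZZ$ with $r$ elements. This does not change the coefficient of the missing monomial. The enlarged set contains $0$ and $1$, so the corresponding subset of $\ZZ/d\ZZ$ has index $k$.
\end{proof}

\begin{remark}
In the three-lines theorem of \cite{DMMMN}, the index $1$ cannot be replaced by any other fixed value. Indeed, for $k\ge2$ apply Lemma \ref{lem:five} with $m=2k-1$ and $n=2m$. Then $g=2k$, $h=2$ and $\tau=1$, and we may take $b=c=m$. So $S=\{0,2k,km\}\subset\ZZ/2km\ZZ$ has index $k$ and satisfies $D_{(2km;S)}<P_{(2km;S)}$. For $k=2$ this is \cite[Example 2.6]{DMMMN}, up to a reflection of $S$.
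\end{remark}

\section{Minimal GT-systems in any number of variables}\label{sec:GT}

We now apply Corollary \ref{cor:pairs} to the ideals introduced in \cite{MM}. Let $R$ be a polynomial ring over $\KK$ in $r\ge3$ variables. We recall the terminology of \cite{MMO,MM}.

\begin{defn}
An artinian ideal $I\subset R$ generated by at most $\binom{d+r-2}{r-2}$ forms of degree $d$ is a \emph{Togliatti system} if it fails the Weak Lefschetz Property in degree $d-1$, that is, if multiplication by a general linear form $[R/I]_{d-1}\to[R/I]_d$ is not injective. A Togliatti system generated by monomials is \emph{minimal} if no proper subset of these monomials generates a Togliatti system.
\end{defn}

Let $S\subseteq\ZZ/d\ZZ$ have $r$ elements and index $1$, and write $R=\KK[x_s: s\in S]$. Fix a primitive $d$-th root of unity $\zeta$, and let $\gamma$ be the automorphism $x_s\mapsto\zeta^sx_s$. Denote by $I^d_S$ the ideal generated by the $\gamma$-invariant forms of degree $d$, equivalently by the admissible monomials. It is called a \emph{GT-system} when it is a Togliatti system.

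The minimality criterion below comes from \cite{MM,CMMS,DMMMN}. For more than three variables, the bound on the number of generators is a hypothesis in \cite[Proposition 4.6]{CMMS}. We show that it always holds in our setting.

\begin{lemma}\label{lem:GT}
The ideal $I=I^d_S$ is a GT-system. It is minimal if and only if $D_{(d;S)}=P_{(d;S)}$.
\end{lemma}

\begin{proof}
Put $L=\sum_sx_s$ and $F=\prod_{j=0}^{d-1}\gamma^j(L)=\det(\Circ_{(d;S)})$. The $d$ factors are pairwise non-proportional, because $0\in S$ and $S$ generates $\ZZ/d\ZZ$. An invariant form divisible by $L$ is divisible by all these factors. Hence the kernel of the restriction map
\[
\rho\colon I_d\longrightarrow[R/(L)]_d
\]
is spanned by $F$.

We claim that $\rho$ is not surjective. As $r\ge3$, there is a non-zero vector $v\in\KK^S$ with $L(v)=L(\gamma v)=0$. It has at least two non-zero coordinates, and the numbers $\zeta^s$ are distinct, so $v$ and $\gamma v$ are not proportional. Choose a form of degree $d$ that vanishes at $v$ but not at $\gamma v$. Every element of $I_d+(L)_d$ takes the same value at $v$ and at $\gamma v$, so the class of this form is not in the image of $\rho$. It follows that
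\[
\dim I_d=1+\dim\rho(I_d)\le\dim[R/(L)]_d=\binom{d+r-2}{r-2}.
\]

Now let $I'$ be an artinian ideal generated by some of the admissible monomials. It is stable under rescaling of the variables, so we may use $L$ as the general linear form. Thus $I'$ is a Togliatti system if and only if $I'_d$ contains a non-zero multiple of $L$. By the first paragraph, this means $F\in I'$, that is, all monomials of $F$ lie in $I'$. These monomials include every $x_s^d$, so they generate an artinian ideal themselves. Both assertions follow.
\end{proof}

Combining Lemma \ref{lem:GT} with Corollary \ref{cor:pairs}, we obtain the following extension of \cite[Theorem 3.8]{DMMMN} to any number of variables.

\begin{theorem}
Let $3\le r\le d$. The GT-systems $I^d_S$, where $S$ has $r$ elements and index $1$, are all minimal if and only if $r=3$ or $d$ is a prime power. In particular, there is a non-minimal GT-system in four variables in every degree $d\ge4$ that is not a prime power. \qed
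\end{theorem}

\section{The remaining cases}\label{sec:open}

Corollary \ref{cor:conj} leaves undecided the pairs $(n,k)$ in which $n$ has at least two prime factors and all of them divide $k$. If $k$ has $\omega$ distinct prime factors, at most $(1+\log_2X)^{\omega}$ values $n\le X$ are concerned. The same method settles some of them.

\begin{proposition}\label{prop:extra}
If $n\ge6$ is even and $d=nk\equiv4\pmod8$, then the admissible monomial $x_0^{3d/4-2}x_{n/2}^{d/4-1}x_1^2x_{n-2}$ is missing from $\Theta_n^k$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:formula} with $h=n/2$ and $\ba=(1,1,-2)$, so that $m=2$ and $g=d/2$. No proper non-empty subset $B$ has $a_B\in\langle h\rangle$. Hence, with $w=u^2$, the derivative $\partial_{\ba}\Theta_n^k$ specializes to
\[
d\,(1-w)^g\sum_{l\ge0}(2l+1)(2l+2)w^l=2d\,(1-w)^{g-3}(1+3w).
\]
The number $J=(g-2)/4$ is a positive integer, and $g-2-J=3J$. By \eqref{eq:exact}, the coefficient of $w^J=u^{d/4-1}$ vanishes.
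\end{proof}

In an undecided pair, $d=nk$ is divisible by the squares of two distinct primes. Proposition \ref{prop:extra} covers $d=36$, so the first order that our results leave open is $d=72$, with $(n,k)=(6,12)$ or $(12,6)$. We do not know whether the conjecture holds there.

Nor do we answer Question \ref{question} for each individual set $S$. Already for three lines and index $2$, this leads to a Diophantine problem.

\begin{proposition}
Let $h\ge2$ and $S=\{0,2,2h\}\subset\ZZ/4h\ZZ$. Then $D_{(4h;S)}=P_{(4h;S)}$ if and only if the coefficient of $z^j$ in $(1+z)^{2h}(1-z)^h$ is non-zero for every odd $j\le3h$.
\end{proposition}

\begin{proof}
Call the three variables $x,y,z$, and put $U=(x+z)^h$, $V=(x-z)^h$ and $Y=(-y)^h$. The product formula shows that the determinant is
\[
(U-Y)^2(V+Y)^2=U^2V^2+2UV(U-V)Y+(U^2+V^2-4UV)Y^2-2(U-V)Y^3+Y^4.
\]
A monomial of degree $4h$ is admissible when it has the form $x^iy^{lh}z^j$ with $j\equiv l\pmod2$. For $l=0,3,4$ all such monomials appear, by the binomial theorem. For $l=2$ the coefficients are $2\binom{2h}{2t}-4(-1)^t\binom ht$ with $0\le t\le h$. They are non-zero: this is clear for $t=0,h$, and otherwise $\binom{2h}{2t}>\binom ht^2\ge2\binom ht$. For $l=1$, the polynomial $UV(U-V)$ is twice the part of $U^2V$ that is odd in $z$.
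\end{proof}

The coefficients in this statement are values of binary Krawtchouk polynomials at integers, and for $h=3$ the coefficient of $z^7$ vanishes. A complete answer to Question \ref{question} must therefore decide the vanishing of an infinite family of such values. See \cite{HS} for the problem of determining the integral zeros of these polynomials.

\end{document}
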